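# Uniform geodesic representation of the wave field on the Reissner–Nordström analogue surface

Claude

*Autonomous unpublished manuscript*

## Abstract

Coherent echoes on the Reissner–Nordström (RN) analogue surface have been modelled by a truncated sum over winding geodesics with assumed amplitudes. We derive the corresponding statement from the wave equation. The exact Green function equals an absolutely convergent sum over all winding paths up to an error \(O(1/k)\), uniformly in angle and in charge, extremality included. This order is optimal: no approximation continuous in the charge can improve it. The path amplitudes follow a single elliptic law, which passes from exponential decay to \(n^{-3/2}\) as the throat lengthens. At high frequency the predicted comb disappears from the angle-averaged intensity and survives as a sequence of reflection thresholds. The delay and decay of the echoes determine both mass and charge.

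## 1 Introduction

Radiation passing a compact object can reach an observer along infinitely many paths, so that one flash is received as a train of echoes [1,2]. Curved waveguides offer a laboratory version of this effect. Ju, Zhang and Wang [3] studied it on the Flamm paraboloid, using a surface Huygens–Fresnel principle [4] and closed-form geodesics [5]. Chen et al. [6] extended the construction to the RN slice. They showed that consecutive winding paths differ in length asymptotically by the throat circumference \(2\pi r_+\). From this they obtained a frequency comb, an echo ladder, and a formula for the charge when the mass is known.

Both studies give a path of length \(L\) the reference weight \(1/L\). The resulting sum diverges on the comb lines and has to be truncated. Ref. [6] leaves open how it relates to a wave equation, and how waves behave in the near-extremal throat. We therefore ask which path sum represents the actual field, and how accurately it does so as the throat becomes infinitely long.

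We answer both questions for the scalar surface wave equation written down in Ref. [6]. The main result is the error bound (3.8), which holds with one constant for all charges, together with the matching lower bound (3.9).

Several ingredients are established. Van Vleck ray amplitudes and the Poisson summation linking partial waves to winding rays are classical [7], as is the relation between damping and Lyapunov exponents [8]. Ingremeau [9] proved convergent ray expansions of distorted plane waves, to all orders, for a fixed manifold with a sufficiently thin hyperbolic trapped set. That hypothesis fails at extremality, where the Lyapunov exponent vanishes and a cylindrical end forms. Threshold tails on cylindrical ends are treated in Ref. [10]. An algebraic-to-exponential crossover for rays in near-extremal Kerr is derived in Ref. [11], and cavity oscillations of wormhole reflectivity are discussed in Ref. [12]. Our contribution is a sharp pointwise description of the wave that remains valid throughout the degeneration.

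Section 2 fixes the geometry. Section 3 gives the path amplitudes and the main result. Sections 4 and 5 treat the frequency and time domains, and Section 6 concludes. The proofs of the results in Section 3 are in Appendices A–D.

## 2 Geometry of the completed spatial slice

With mass scale \(r_g\) and charge scale \(0\le r_q\le r_g/2\), the slice has the metric

\[
dl^2=\frac{r^2dr^2}{(r-r_+)(r-r_-)}+r^2d\phi^2,\qquad r_\pm=\frac{r_g}{2}\pm a,\qquad a=\sqrt{\frac{r_g^2}{4}-r_q^2}. \tag{2.1}
\]

Set \(r=r_g/2+a\cosh x\) for \(a>0\), and \(r=r_g/2+r_ge^x\) for \(a=0\). In both cases

\[
dl^2=r^2(dx^2+d\phi^2),\qquad \left(\frac{dy}{dx}\right)^2=y(y+2a),\qquad y=r-r_+ . \tag{2.2}
\]

We let \(x\) range over the real line. For \(a>0\) this attaches the second sheet of the Einstein–Rosen bridge, so waves that cross the throat escape. This matches Ref. [6], whose paths include no reflections from a rim.

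The surface is complete, with Gaussian curvature

\[
\mathcal K=-\frac{r_gy/2+ar_+}{r^4}\le0 .
\]

At the throat \(\mathcal K=-\gamma^2/r_+^2\), where

\[
\gamma=\sqrt{a/r_+}\in[0,1/\sqrt2] \tag{2.3}
\]

is the Lyapunov exponent per radian.

The source and observer lie on the same sheet, at angular separation \(\phi\). We order their radii as \(r_1<r_2\) and assume \(r_1>r_g\), so both are exterior for every charge. Unless stated otherwise, constants depend only on \(r_1/r_g\) and \(r_2/r_g\).

## 3 Winding geodesics and the exact wave field

By the Cartan–Hadamard theorem, exactly one geodesic joins the two radii with a given angular sweep \(\Theta\in\mathbb R\), and it has no conjugate points. Its length \(S(\Theta)\) is even and analytic. Its conserved angular momentum is \(j(\Theta)=S'(\Theta)\). As \(\Theta\) grows from zero, \(j\) rises from \(0\) to \(r_1\) along the direct paths. It then falls towards \(r_+\) along the returning paths, which turn at \(r=j\).

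Write \(P=\sqrt{r^2-J^2}\) and \(P_i=P(r_i)\) for angular momentum \(J\). A change \(d\alpha\) of the emission angle changes \(J\) by \(P\,d\alpha\), with \(P\) evaluated at the source. It moves the ray sideways by \(P\,d\Theta\) at the observer. The width of a ray tube per unit emission angle is therefore

\[
D(\Theta)=P_1P_2\left|\frac{d\Theta}{dJ}\right| . \tag{3.1}
\]

This is a Jacobi field, so it is analytic and satisfies \(D\ge S>0\).

For returning paths, Appendix A gives the exact relation

\[
\Theta+B(J)=\frac{4J\,K(\chi)}{\sqrt{(J-r_-)(J+r_+)}},\qquad \chi=\frac{4aJ}{(J-r_-)(J+r_+)}, \tag{3.2}
\]

where

\[
B(J)=J\left[\int_{r_1}^{\infty}+\int_{r_2}^{\infty}+2\int_{-\infty}^{-J}\right]\frac{dr}{\sqrt{\Pi}},\qquad \Pi=(r-r_+)(r-r_-)(r^2-J^2).
\]

Here \(K\) and \(E\) are the complete elliptic integrals with parameter \(\chi\). The function \(B\) is smooth at \(J=r_+\), even at extremality.

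Define \(\chi_z\) and the crossover function \(\mathcal D\) by

\[
z=2\sqrt{\chi_z}\,K(\chi_z),\qquad \mathcal D(z)=\frac{\chi_z^{3/2}E(\chi_z)}{1-\chi_z}. \tag{3.3}
\]

Take \(z=\gamma[\Theta+B(r_+)]\) and evaluate \(P_i\) at \(J=r_+\). Then, as \(\Theta\to\infty\), uniformly in the charge,

\[
j-r_+=\frac{4\gamma^2r_+^2}{r_g}\,\frac{1-\chi_z}{\chi_z}\,[1+O(\Theta^{-1})],\qquad
D=\frac{r_gP_1P_2}{4\gamma^3r_+^2}\,\mathcal D(z)\,[1+O(\Theta^{-1})]. \tag{3.4}
\]

The case \(\gamma=0\) is read as a limit. Since \(\mathcal D\sim z^3/2\pi^2\) for small \(z\) and \(\mathcal D\sim e^z/16\) for large \(z\),

\[
D\sim\frac{r_gP_1P_2}{64\gamma^3r_+^2}\,e^{z}\quad(\gamma>0\text{ fixed}),\qquad
D\sim\frac{P_1P_2}{4\pi^2r_+}\,\Theta^3\quad(\gamma=0). \tag{3.5}
\]

For every charge, \(D\ge r_g(1+|\Theta|)^3/C\).

As a check, Ref. [6] reports \((j-r_+)/r_g=6.89\times10^{-6}\) and \(1.91\times10^{-6}\) for two paths at \(r_q=0.4r_g\) whose sweeps differ by \(2\pi/3\). Their ratio is \(3.61\), and (3.4) predicts \(e^{2\pi\gamma/3}=3.61\).

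We now turn to the wave. Let \(G(k,\phi)\) be the outgoing solution of \((\Delta+k^2)G=-\delta\), where \(\Delta\) is the Laplace–Beltrami operator and \(k=\omega/c\). To each path we assign

\[
U(\Theta)=\frac{e^{i\pi/4}\,e^{ikS(\Theta)}}{\sqrt{8\pi kD(\Theta)}}, \tag{3.6}
\]

and we sum over both orientations and all windings:

\[
G_{\rm geo}(k,\phi)=\sum_{n\in\mathbb Z}U(\phi+2\pi n). \tag{3.7}
\]

The lower bound on \(D\) makes this series converge absolutely and uniformly, on the comb lines as well as between them.

**Main result.** *There is a constant \(C\) such that, for all \(0\le r_q\le r_g/2\), all \(\phi\) and all \(kr_g\ge C\),*

\[
|G(k,\phi)-G_{\rm geo}(k,\phi)|\le\frac{C}{kr_g}. \tag{3.8}
\]

*This order is optimal. Let \(k_Mr_g=2\sqrt{M^2+1}\), with \(M\) any sufficiently large integer. If a family of functions \(F(\phi;r_q)\) converges uniformly in \(\phi\) as \(r_q\uparrow r_g/2\), then*

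\[
\limsup_{r_q\uparrow r_g/2}\ \sup_\phi|G(k_M,\phi)-F(\phi;r_q)|\ge\frac{1}{Ck_Mr_g}. \tag{3.9}
\]

The field itself is of order \((kr_g)^{-1/2}\), so (3.8) gives a relative error of order \((kr_g)^{-1/2}\). The bound (3.9) applies to \(G_{\rm geo}\), and to any refinement of it that stays continuous at extremality.

The obstruction is a Fabry–Perot effect. A mode just above its threshold is partly reflected at both mouths of the long throat, although no ray turns there. Its round-trip phase grows like \(\ln(r_g/a)\), so the exact field has no limit as \(a\to0\).

## 4 Charge dependence of the frequency comb

The comb of Ref. [6] lies at \(kr_+=M\), and each line carries the angular pattern \(\cos M\phi\). With the weights \(1/L\), its amplitude grows logarithmically with the number of paths retained. The exact field behaves differently.

First, the angle-averaged intensity has no comb at leading order. As \(kr_g\to\infty\), uniformly in the charge,

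\[
\frac1{2\pi}\int_0^{2\pi}|G|^2d\phi=\frac{1+o(1)}{8\pi^2k}\left[\int_0^{r_1}+\int_{r_+}^{r_1}\right]\frac{dJ}{\sqrt{(r_1^2-J^2)(r_2^2-J^2)}} . \tag{4.1}
\]

To prove this, use (3.8) to replace \(G\) by \(G_{\rm geo}\), and write

\[
\int_0^{2\pi}|G_{\rm geo}|^2d\phi=\sum_n\int_{\mathbb R}U(\Theta+2\pi n)\,\overline{U(\Theta)}\,d\Theta .
\]

The term \(n=0\) gives (4.1), because \(d\Theta/D=|dj|/(P_1P_2)\). In the other terms, the lower bound on \(D\) allows us to restrict to bounded \(n\) and \(\Theta\), with an arbitrarily small relative error.

The derivative of the phase is then \(k[j(\Theta+2\pi n)-j(\Theta)]\). The bracket is analytic. It is not identically zero, since \(j\) vanishes only at \(\Theta=0\). Removing small neighbourhoods of its finitely many zeros and integrating by parts shows that each term is \(o(1/k)\). The same neighbourhoods work for nearby charges, so compactness gives uniformity.

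Second, an individual line is weak. Write

\[
G=\frac1{2\pi}\sum_mg_me^{im\phi}.
\]

Equation (B.2) gives \(|g_M|\le C/(kr_g)\) for large \(M\) and \(|kr_+-M|\le1\). The \(\cos M\phi\) component is thus at most \(CM^{-1/2}\) times the root-mean-square field, for every charge.

The comb frequencies do mark the openings of angular channels through the throat. Let \(R_M\) be the reflection coefficient of channel \(M\), and let \(d=kr_+-M\) with \(|d|\le1\). Equation (B.3) gives

\[
|R_M|=1+O(\Lambda^{-1})\quad(d<0),\qquad |R_M|=O(\Lambda^{-2})\quad(d>0), \tag{4.2}
\]

where \(\Lambda\) is comparable to \(|d|/\sqrt{\gamma^2+|d|/M}\). The reflectance therefore falls from one to zero across a window \(|d|=O(\gamma+1/M)\). This window narrows as the charge approaches extremality.

## 5 Echo ladder and parameter inference

Take the source pulse \(E_{\rm in}(t)=e^{-t^2/2\tau^2}e^{-i\omega_0t}\) with \(\tau\) fixed. Remove the exponentially small part of its spectrum outside \(|\omega-\omega_0|\le\omega_0/2\). Integrate (3.8) against this spectrum, and use

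\[
|k^{-1/2}-k_0^{-1/2}|\le C|k-k_0|\,k_0^{-3/2},\qquad k_0=\omega_0/c .
\]

With \(\Theta_n=\phi+2\pi n\), the received field is

\[
\Psi(t,\phi)=\frac{e^{i\pi/4}}{\sqrt{8\pi k_0}}\sum_{n\in\mathbb Z}\frac{E_{\rm in}\big(t-S(\Theta_n)/c\big)}{\sqrt{D(\Theta_n)}}+O\!\left(\frac1{k_0r_g}\right). \tag{5.1}
\]

The constant may now depend on \(c\tau/r_g\), but not on time, angle or charge.

The arrival times are those of Ref. [6], while the amplitudes are different. By (3.4), echo amplitudes decay as \(n^{-3/2}\) for \(1\ll n\ll1/\gamma\), and as \(e^{-\pi\gamma n}\) for \(n\gg1/\gamma\). The limiting ratio of successive amplitudes is \(0.108\) for Schwarzschild and \(0.146\) at \(r_q=0.4r_g\). The weights \(1/L\) would give a limiting ratio of one.

This decay supplies a second observable. Let \(\tau_{\rm echo}\) and \(q\) be the limiting delay and amplitude ratio within one orientation, with \(k_0\to\infty\) taken before \(n\to\infty\). Then \(r_+=c\tau_{\rm echo}/2\pi\) and \(\gamma=-(\ln q)/\pi\). Equation (2.3) gives

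\[
r_g=2r_+(1-\gamma^2),\qquad r_q=r_+\sqrt{1-2\gamma^2}. \tag{5.2}
\]

This is the echo counterpart of inferring parameters from a ringdown frequency and damping rate [8]. Unlike the inversion in Ref. [6], it requires no prior knowledge of the mass.

## 6 Conclusion

The wave field on the RN analogue surface is a convergent sum over all winding geodesics, with a remainder of sharp order \(1/k\) from the Schwarzschild limit to extremality. The echo delays found previously are confirmed. The amplitudes follow the crossover law (3.4), and the comb lines are channel thresholds that leave the leading angle-averaged intensity unchanged.

These results concern a lossless scalar field, a transparent throat and distinct source and observer radii. We have not computed the constants, so (3.8) is not a numerical error estimate for a particular low-order line. Optimality refers to the bound uniform in charge; at a fixed charge the remainder may be smaller.

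## A High-winding geodesics

In the appendices \(r_g=1\). The symbols \(\lesssim\) and \(\asymp\) denote bounds independent of charge and frequency. Fix a sufficiently small \(\delta<\frac12\min(r_1-1,r_2-r_1)\), and put

\[
\varepsilon=J-r_+,\qquad \ell(\varepsilon)=(|\varepsilon|+a)^{-1/2},\qquad \Lambda(\varepsilon)=k|\varepsilon|\,\ell(\varepsilon).
\]

A returning path has \(\Theta=\sum_i\int_J^{r_i}J\,dr/\sqrt\Pi\). The standard complete integral

\[
\left[\int_J^\infty+\int_{-\infty}^{-J}\right]\frac{dr}{\sqrt\Pi}=\frac{2K(\chi)}{\sqrt{(J-r_-)(J+r_+)}}
\]

gives (3.2). Equivalently,

\[
\Theta+B=J\int_0^{2\pi}\frac{d\theta}{\sqrt Q},\qquad Q=J^2-r_q^2+2aJ\cos\theta . \tag{A.1}
\]

Here \(Q\ge\varepsilon(J+r_-)\) and \(1\le\partial_JQ\lesssim1\). The first inequality gives \(\Theta+B\lesssim\varepsilon^{-1/2}\). Moreover,

\[
\int_0^{2\pi}Q^{-3/2}d\theta=\frac{4E(\chi)}{\varepsilon(J+r_-)\sqrt{(\varepsilon+2a)(J+r_+)}}\asymp\frac{\ell}{\varepsilon}.
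\]

For \(n\ge1\) we have \(|(\varepsilon\partial_\varepsilon)^nQ^{-1/2}|\le C_n\varepsilon Q^{-3/2}\). Differentiating (A.1) therefore gives, for small \(\varepsilon>0\),

\[
-\varepsilon\,\partial_\varepsilon\Theta\asymp\ell,\qquad |(\varepsilon\partial_\varepsilon)^n\Theta|\le C_n\ell\quad(n\ge1). \tag{A.2}
\]

By (3.1) and compactness, (A.2) extends to all \(r_+<J\le r_1-\delta\).

In particular, paths with bounded \(\Theta\) stay a fixed distance outside \(r_+\). Since they have no conjugate points, \(S\) and \(D\) are jointly analytic in \(\Theta\) and \(r_q^2\), including at extremality.

To prove (3.4), take \(a>0\) and write (3.2) as

\[
Z:=\sqrt{a/J}\,(\Theta+B)=2\sqrt\chi\,K(\chi).
\]

Use

\[
\frac{dZ}{d\chi}=\frac{E}{\sqrt\chi\,(1-\chi)},\qquad \frac{d\chi}{dJ}=-\frac{\chi^2}{4a}\left(1+\frac{r_q^2}{J^2}\right).
\]

We obtain exactly

\[
-\frac{d\Theta}{dJ}=\frac{1+r_q^2/J^2}{4J}\left(\frac Ja\right)^{3/2}\mathcal D(Z)-\frac{\Theta+B}{2J}+B',\qquad
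\varepsilon=\frac{4aJ}{J+r_-}\,\frac{1-\chi}{\chi}. \tag{A.3}
\]

The ratio \(\mathcal D/Z^3=E/[8(1-\chi)K^3]\) is bounded below. The first term in \(-d\Theta/dJ\) is thus \(\gtrsim\Theta^3\), while the others are \(O(\Theta)\). This also proves the lower bound on \(D\).

Next, \(\varepsilon\lesssim\Theta^{-2}\) and \(Z=z[1+O(\varepsilon)]\). The logarithmic derivatives of \(\mathcal D\) and \((1-\chi_z)/\chi_z\) are \(O(1+1/z)\). Replacing \(Z\) by \(z\), and \(J\) by \(r_+\), therefore costs a relative error \(O(\varepsilon(1+z))=O(1/\Theta)\). This proves (3.4) for \(a>0\), and continuity gives the case \(a=0\).

## B Radial modes

Since \(g_{-m}=g_m\), take \(m\ge0\) and \(J=m/k\). The radial equation is

\[
\psi''+k^2P^2\psi=0,\qquad P^2=r(x)^2-J^2 .
\]

Let \(x_i\) correspond to \(r_i\). Let \(v\) be outgoing at \(+\infty\), normalized by \(\operatorname{Im}(\bar vv')=k\) and \(v(x_1)>0\). Let \(u\) be outgoing at \(-\infty\), or bounded there if \(a=0\) and \(J\ge r_+\). The flux of \(u\) is nonpositive, so we may write

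\[
u=\bar v+R_mv,\qquad |R_m|\le1,\qquad g_m=\frac{i}{2k}\,u(x_1)v(x_2). \tag{B.1}
\]

For \(a>0\), normalize the even and odd solutions in the same way. Their mean is outgoing at \(-\infty\), and so equals \(u\).

When \(J>r_+\), the even and odd solutions are each a multiple of a real solution with \(\psi\psi'\ge0\) between the throat and the turning point. The same holds for \(u\) itself when \(a=0\). We call such solutions *regular*. For \(J>r_+\) it suffices to estimate them.

Define the actions

\[
W=\int_{x_1}^{x_2}P\,dx,\qquad w_i=\int_{r=J}^{r=r_i}P\,dx\quad(J>r_+).
\]

We shall show that, for \(J\le r_1-\delta\),

\[
g_m=\frac{i\,e^{ikW}}{2k\sqrt{P_1P_2}}\,(1+R_m)+O(k^{-2}), \tag{B.2}
\]

and that, if also \(\Lambda\ge1\),

\[
R_m=\begin{cases}O(\Lambda^{-2}),&\varepsilon<0,\\[2pt]
-i\,e^{2ikw_1}\left[1+b(J)/k+O(\Lambda^{-2}+k^{-1})\right],&\varepsilon>0,\end{cases}
\qquad \frac{|b|+|\varepsilon b'|}{k}\lesssim\frac1\Lambda . \tag{B.3}
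\]

**Allowed region.** Put \(s=\int P\,dx\), and define \(\alpha_\pm\) by

\[
P^{1/2}\psi=\alpha_+e^{iks}+\alpha_-e^{-iks},\qquad \partial_s(P^{1/2}\psi)=ik(\alpha_+e^{iks}-\alpha_-e^{-iks}).
\]

Then

\[
\partial_s\alpha_\pm=\pm\frac{iV}{2k}\left(\alpha_\pm+\alpha_\mp e^{\mp2iks}\right),\qquad
V=\frac{5r^2y(y+2a)}{4P^6}-\frac{y(y+2a)+r(y+a)}{2P^4}. \tag{B.4}
\]

On \(r\ge r_1\) we have \(\int|V|ds\lesssim1\). Gronwall's inequality gives

\[
v=P^{-1/2}e^{ik\int_{x_1}^xP\,dx}\,[1+O(1/k)],
\]

which proves (B.2).

On \(y\ge\max(0,2\varepsilon)\), set \(Y=y+|\varepsilon|\). There \(P^2\asymp Y(1+y)\), and hence

\[
|V|+|\varepsilon\partial_\varepsilon V|\lesssim\frac{y+a}{Y^2(1+y)},\qquad |\partial_yV|\lesssim\frac{Y+a}{Y^3}.
\]

Using \(ds=P\,dy/\sqrt{y(y+2a)}\), we find

\[
\frac1k\int|V|\,ds\lesssim\frac1k\int_0^\infty\frac{1+\sqrt{a/y}}{Y^{3/2}}\,dy\lesssim\frac1\Lambda,\qquad
\frac{\sup|V|+\int|dV|}{k^2}\lesssim\frac1{\Lambda^2}. \tag{B.5}
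\]

Integrate the oscillatory term in (B.4) by parts once. By (B.5), propagation across this region multiplies \(\alpha_\pm\) by \(\exp(\pm\frac{i}{2k}\int V\,ds)\), with error \(O(\Lambda^{-2})(|\alpha_+|+|\alpha_-|)\).

For \(\varepsilon<0\) the region is the whole line, and \(u\) has \(\alpha_+(-\infty)=0\). This proves the first case of (B.3).

**Turning point with \(J\le r_1-\delta\).** For \(\varepsilon>0\), set \(y=\varepsilon h\) and \(d\xi=\sqrt{(\varepsilon+a)/\varepsilon}\,dx\). On \(\frac12\le h\le2\),

\[
\psi_{\xi\xi}+\Lambda^2(h-1)\,[2r_++\varepsilon(h+1)]\,\psi=0,\qquad
h_\xi^2=h\,[(1-\sigma)h+2\sigma],\qquad \sigma=\frac a{a+\varepsilon}.
\]

The parameters \((\sigma,\varepsilon,r_+)\) range over a compact set, and the turning point is always simple. The Airy expansions of Ref. [13, Ch. 11, Theorems 3.1 and 7.1] therefore hold uniformly, to any order in \(1/\Lambda\).

At \(h=\frac12\), the Ai-type solution is exponentially small and increasing, while the Bi-type solution is exponentially large and decreasing. The condition \(\psi\psi'\ge0\) thus makes the relative Bi coefficient of a regular solution \(O(e^{-\Lambda/C})\). Measuring \(s\) from the turning point, we obtain at \(h=2\)

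\[
\alpha_+/\alpha_-=-i\,[1+\beta/\Lambda+O(\Lambda^{-2})],
\]

where \(\beta\) is smooth in \((\sigma,\varepsilon,r_+)\).

Propagating to infinity and comparing with \(v\) gives the second case of (B.3), with

\[
b=\frac{\beta\sqrt{\varepsilon+a}}{\varepsilon}+i\int_{y\ge2\varepsilon}V\,ds .
\]

The bound on \(\varepsilon b'\) follows from \(\varepsilon\partial_\varepsilon\sigma=-\sigma(1-\sigma)\) and the bound on \(\varepsilon\partial_\varepsilon V\). The moving endpoint contributes \(O(\sqrt{\varepsilon+a}/\varepsilon)\), which is of the same order.

**Turning point near \(r_1\).** For \(|J-r_1|\le\delta\), the same Airy approximation applies on \(y\ge\varepsilon/2\) with large parameter \(k\). Define \(\zeta\) by \(\frac23\zeta^{3/2}=w_1\), continued analytically through \(J=r_1\). Then

\[
g_m=\frac{\sqrt\pi\,e^{i\pi/4}e^{ikw_2}}{k^{5/6}\sqrt{P_2}}\left(\frac{\zeta}{P_1^2}\right)^{1/4}\operatorname{Ai}(-k^{2/3}\zeta)+O\!\left(\frac{k^{-11/6}}{(1+k^{2/3}|J-r_1|)^{1/4}}\right). \tag{B.6}
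\]

**Turning point beyond \(r_1+\delta\).** In the variable \(r/J\), the equation forms a compact family with large parameter \(m\). On \(r\ge J\), the solution \(v\) is therefore uniformly approximated by the outgoing Airy combination \(\operatorname{Ai}-i\operatorname{Bi}\). Consequently \((|v|^2)'<0\) at the turning point, and \(|v|\lesssim|v|_{r=J}\) beyond it.

Before the turning point, \((|v|^2)''\ge2k^2|P^2||v|^2\), so \(|v|\) is decreasing. On \(r_1\le r\le r_1+\delta/2\) we have \(k^2|P^2|\gtrsim m^2\). Comparison with a hyperbolic cosine gives

\[
|v(x_2)/v(x_1)|\lesssim e^{-m/C},\qquad -\operatorname{Re}(v'/v)(x_1)\gtrsim m .
\]

A regular solution \(\psi\) contributes

\[
\frac{v(x_2)/v(x_1)}{(\psi'/\psi-v'/v)(x_1)}
\]

to \(g_m\), and \(\psi'/\psi\ge0\). Hence \(|g_m|\lesssim e^{-m/C}\).

## C Comparison with the path sum

The series (3.7) is the periodization of the integrable function \(U\). Thus \(G_{\rm geo}=(2\pi)^{-1}\sum_m\hat g_me^{im\phi}\), with

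\[
\hat g_m=\int_{\mathbb R}U(\Theta)\,e^{-im\Theta}\,d\Theta .
\]

The phase \(k(S-J\Theta)\) is stationary where \(j(\Theta)=J\). There \(S-J\Theta\) equals \(W\) on a direct path and \(W+2w_1\) on a returning path. By (3.1), \(S''=\pm P_1P_2/D\) in these two cases.

Split \(U\) smoothly into a piece with bounded \(\Theta\) and tail pieces supported where \(\eta/2\le|j|-r_+\le2\eta\), with \(\eta\le\delta/4\) dyadic. For \(m\ge0\) the negative tail has no stationary point, and the estimates below bound it by \(O((k+m)^{-3})\).

**Tail pieces.** By (A.2), a tail piece has length \(\asymp\ell(\eta)\) in \(\Theta\), and on it \(D\asymp\ell(\eta)/\eta\). Rescale \(\Theta\) by \(\ell(\eta)\). The piece becomes \(k^{-1}\Lambda(\eta)^{1/2}\) times an integral over a bounded interval.

All derivatives of the rescaled amplitude are bounded. The second derivative of the phase is \(\asymp\Lambda(\eta)\) in magnitude, and the higher derivatives are \(O(\Lambda(\eta))\).

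If \(\varepsilon\notin[\eta/4,4\eta]\), repeated integration by parts bounds the piece by

\[
C_N\,k^{-1}\Lambda(\eta)^{1/2}\left[1+k\,\ell(\eta)\max(\eta,|\varepsilon|)\right]^{-N}. \tag{C.1}
\]

Doubling \(\eta\) multiplies \(\Lambda(\eta)\) by a factor between \(\sqrt2\) and \(2\). The sum of (C.1) over \(\eta\) is therefore \(O(k^{-1}\min(1,\Lambda^{-2}))\), with \(\Lambda=\Lambda(\varepsilon)\). For \(J\ge r_1-\delta\) it is \(O(m^{-3})\).

Only a bounded number of pieces have \(\eta\asymp\varepsilon\). If \(\Lambda<1\), their total is \(O(1/k)\) without any cancellation.

If \(\Lambda\ge1\), we group the pieces whose cutoffs sum to one near the stationary point and apply stationary phase to two terms [14, Theorem 7.7.5]. The result is

\[
\frac{e^{ik(W+2w_1)}}{2k\sqrt{P_1P_2}}\left[1+\hat b(J)/k+O(\Lambda^{-2})\right].
\]

The coefficient \(\hat b\) is a rational expression in derivatives of the phase and amplitude at the stationary point. By (A.2), \((|\hat b|+|\varepsilon\hat b'|)/k\lesssim1/\Lambda\).

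**Bounded piece.** For \(J\le r_1-\delta\), the direct stationary point is uniformly nondegenerate. It contributes

\[
\frac{i\,e^{ikW}}{2k\sqrt{P_1P_2}}+O(k^{-2}).
\]

Together with the tail estimates, this shows that \(\hat g_m\) obeys (B.2) and (B.3), with a bounded coefficient \(\hat R_m\) and with \(\hat b\) in place of \(b\).

At \(J=r_1\) the two stationary points merge. The merger is a simple fold, because the two sweeps differ by \(2\int_{r=J}^{r=r_1}J\,dx/P\asymp\sqrt{r_1-J}\).

The Chester–Friedman–Ursell expansion [15; 14, Theorem 7.7.18] then gives an Ai term and an Ai′ term, with phases and leading coefficients analytic in \(J\). For \(J<r_1\), these are fixed by the two stationary-phase contributions just computed. Those contributions have equal modulus, so the leading Ai′ coefficient vanishes, and the Ai term is the one in (B.6).

Analyticity extends this identity through \(J=r_1\). The later terms are smaller by a factor \(1/k\) and lie within the error in (B.6). Thus \(\hat g_m\) also obeys (B.6).

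For \(J\ge r_1+\delta\) there is no stationary point, and \(\hat g_m=O(m^{-3})\).

**Summation.** Each of the following contributes \(O(1/k)\) to \(\sum_m|g_m-\hat g_m|\):

- the errors \(O(k^{-2})\), which occur for \(O(k)\) modes;
- the errors \(O(k^{-1}\min(1,\Lambda^{-2}))\), since \(\Lambda\gtrsim|m-kr_+|\);
- the errors in (B.6), since \(|J-r_1|^{-1/4}\) is integrable;
- the modes with \(J\ge r_1+\delta\).

The remaining terms, from modes with \(r_+<J\le r_1-\delta\) and \(\Lambda\ge1\), are

\[
\sum_m\frac{b-\hat b}{2k^2\sqrt{P_1P_2}}\,e^{ik(W+2w_1)\pm im\phi}. \tag{C.2}
\]

Taking absolute values here would lose a logarithm, so we use the oscillation.

Van der Corput's estimate [16, Theorem 5.9] states that, if \(|\Phi''|\asymp\mu\) on an interval of length \(N\ge1\), then

\[
\Big|\sum_m e^{i\Phi(m)}\Big|\lesssim N\mu^{1/2}+\mu^{-1/2}.
\]

On a block \(\eta\le\varepsilon\le2\eta\) we have \(N\lesssim k\eta\). Since \(\partial_J(W+2w_1)=-\Theta\), equation (A.2) gives \(\mu\asymp\ell(\eta)/(k\eta)\), independently of \(\phi\). Every partial sum of the exponentials in the block is therefore \(O(\Lambda(\eta)^{1/2})\). For intervals shorter than one, this holds because \(\Lambda\ge1\).

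The coefficients in (C.2) have supremum and total variation \(O(1/(k\Lambda(\eta)))\) on the block. Summation by parts bounds the block by \(Ck^{-1}\Lambda(\eta)^{-1/2}\). These bounds form a geometric series with sum \(O(1/k)\), which proves (3.8).

## D Near-extremal lower bound

Fix \(m=M\) and \(k=k_M\), so that \(p=\sqrt{k^2/4-M^2}=1\). For \(a>0\), put \(X=x+X_0\) with \(X_0=\ln(a/2)\). The radial equation becomes

\[
\psi_{XX}+\left[p^2+k^2\left(r^2-\tfrac14\right)\right]\psi=0,\qquad r=\tfrac12+e^X+e^{2X_0-X}.
\]

At extremality the last term in \(r\) is absent. The solution \(u_0\sim e^{-ipX}\) at \(-\infty\) is then proportional to \(t^{-1/2}M_{ik/2,-ip}(t)\), where \(t=-2ike^X\) and \(M_{\kappa,\nu}\) is the Whittaker function.

Write \(u_0=A(\bar v+\rho v)\). The large-\(t\) expansion [17, Eq. 13.19.2], together with \(|\Gamma(\frac12+is)|^2=\pi/\cosh\pi s\), gives

\[
|\rho|^2=e^{-2\pi p}\,\frac{\cosh\pi(k/2-p)}{\cosh\pi(k/2+p)},\qquad e^{-2\pi p}\le|\rho|<1 . \tag{D.1}
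\]

Now let \(a\to0\) at fixed \(k\). On \([X_0,X_1]\), with \(X_1\) fixed, the potential \(k^2(r^2-\frac14)\) differs from the extremal one by \(O(a)\) in \(L^1\). The extremal potential also has integral \(O(a)\) over \(X<X_0\).

By Gronwall's inequality, suitably normalized even and odd solutions equal the real and imaginary parts of \(e^{ipX_0}u_0\) up to \(o(1)\). This holds with first derivatives on compact intervals. By (B.4), \(v\) also converges to its extremal counterpart.

With \(\lambda=(\bar A/A)e^{-2ipX_0}\), the mean of the even and odd reflection coefficients is

\[
R_M=\frac12\left[\frac{\rho+\lambda}{1+\lambda\bar\rho}+\frac{\rho-\lambda}{1-\lambda\bar\rho}\right]+o(1)=\frac{\rho-\lambda^2\bar\rho}{1-\lambda^2\bar\rho^{\,2}}+o(1). \tag{D.2}
\]

As \(a\to0\), \(\lambda\) winds infinitely often around the unit circle. Choosing \(\lambda^2=\pm\rho/\bar\rho\) shows that \(R_M\) accumulates at both \(0\) and \(2\rho/(1+|\rho|^2)\).

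By (B.1), \(g_M=\frac{i}{2k}v(x_1)v(x_2)(1+R_M)\), and \(|v(x_1)v(x_2)|\asymp1\). Hence (D.1) shows that \(g_M\) has two accumulation points separated by \(\gtrsim1/k\).

The coefficient \(F_M=\int_0^{2\pi}Fe^{-iM\phi}d\phi\) has a limit, which misses one of these points by at least half their separation. Since \(|g_M-F_M|\le2\pi\sup_\phi|G-F|\), this proves (3.9).

## References

1. A. Zenginoğlu and C. R. Galley, *Caustic echoes from a Schwarzschild black hole*, arXiv:1206.1109.
2. P. M. Chesler et al., *Light echos and coherent autocorrelations in a black hole spacetime*, arXiv:2012.11778.
3. S. Ju, J. Zhang and L.-G. Wang, *Optical echoes of light near a black hole*, arXiv:2601.02197.
4. C. Xu and L.-G. Wang, *Theory of light propagation in arbitrary two-dimensional curved space*, arXiv:2109.14702.
5. R. T. Eufrasio, N. A. Mecholsky and L. Resca, Gen. Rel. Grav. **50** (2018) 159.
6. P.-Y. Chen, S. Guo, Q.-Q. Jiang, Y. Liang and K. Lin, *Coherent multipath wave response on Reissner-Nordström analogue surface*, arXiv:2609.05534.
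7. M. V. Berry and K. E. Mount, *Semiclassical approximations in wave mechanics*, Rep. Prog. Phys. **35** (1972) 315.
8. V. Cardoso, A. S. Miranda, E. Berti, H. Witek and V. T. Zanchin, Phys. Rev. D **79** (2009) 064016.
9. M. Ingremeau, *Distorted plane waves in chaotic scattering*, arXiv:1507.02970; *Distorted plane waves on manifolds of nonpositive curvature*, arXiv:1512.06818.
10. T. J. Christiansen and K. Datchev, *Wave asymptotics for waveguides and manifolds with infinite cylindrical ends*, arXiv:1705.08972.
11. S. Chowdhury, *Uniform strong-deflection lensing in near-extremal Kerr*, arXiv:2610.02900.
12. R. F. Rosato et al., *Greybody factors, reflectionless scattering modes, and echoes of ultracompact horizonless objects*, arXiv:2501.16433.
13. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974).
14. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer (1983).
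15. C. Chester, B. Friedman and F. Ursell, Proc. Camb. Phil. Soc. **53** (1957) 599.
16. E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford (1986).
17. *NIST Digital Library of Mathematical Functions*.
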